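\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\s}{\mathbf s}
\newcommand{\Es}{\E_{\s}}
\newcommand{\Us}{U_{\s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hT}{\widehat T}
\newcommand{\hX}{\widehat{\mathcal X}}
\newcommand{\cY}{\widehat{\mathcal Y}}
\newcommand{\hTa}{\widehat\tau}
\newcommand{\he}{\hat\eta}
\newcommand{\hy}{\hat y}
\newcommand{\lb}[1]{\llbracket #1\rrbracket}
\newcommand{\se}{\mathsf e}
\newcommand{\sff}{\mathsf f}
\newcommand{\st}{\mathsf t}
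\newcommand{\sk}{\mathsf k}
\newcommand{\sw}{\mathsf w}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\allowdisplaybreaks

\begin{document}
\title[Braid actions via the full twist]{Braid actions on quantum toroidal superalgebras via the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorems of Bezerra and Mukhin on the quantum toroidal algebras $\Es$ of type $\gl_{m|n}$. The toroidal braid group acts on $\oplus_\s\Es$, the algebras $\Es$ are isomorphic to each other, and each of them has a Miki automorphism.

The idea is to construct the square of a braid generator before the generator itself. At an odd node this square is inner up to signs. The construction needs no comparison of the two realizations of the quantum affine superalgebra.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the quantum toroidal algebras associated with $\gl_{m|n}$, which were defined in \cite{BM1} and \cite{BM2}. There is one algebra $\Es$ for each sequence $\s$ of $m$ signs $+1$ and $n$ signs $-1$. It receives a horizontal map from the quantum affine superalgebra in Chevalley generators, and a vertical map from the same algebra in current generators.

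Bezerra and Mukhin \cite{BM2} proved that the Lusztig--Yamane isomorphisms $T_i$ extend to isomorphisms $\hT_i$ between the algebras $\Es$. They deduced that $\Es$ does not depend on $\s$, and that it has an automorphism exchanging the horizontal and vertical subalgebras. We reprove these results in Theorem \ref{braid thm}, Corollary \ref{iso cor} and Theorem \ref{miki thm}.

The proof in \cite{BM2} follows Miki's proof \cite{M} for $n=0$. It moves $T_i$ to the current generators through the isomorphism between the Drinfeld--Jimbo and new Drinfeld realizations, and then glues the resulting maps along the Dynkin diagram. That isomorphism is a substantial theorem, see \cite{B}, \cite{D1}, \cite{D2} for the even case and \cite{Y}, \cite{Tri} for the super case. The gluing requires a separate computation when $m+n=4$, and the Miki automorphism is built from the Fourier transform of the toroidal braid group \cite{C}.

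\medskip

We proceed differently. The algebra $\Es$ is generated by the Chevalley generators and their images under commuting shift automorphisms $Y_j$. A homomorphism out of $\Es$ can therefore be specified by new Chevalley generators and new shifts. These have to satisfy, in essence, one condition for each edge of the diagram, see Corollary \ref{frame cor}. For $\hT_1$, the new Chevalley generators are given by $T_1$. The Bernstein relation $\hT_1^{-1}Y_1\hT_1^{-1}=Y_2$ predicts that the shifts $Y_1,Y_2$ are replaced by
$$\theta\,Y_2,\quad Y_1\,\theta^{-1},\qquad\text{where } \theta=\hT_1^{\,2}.$$
Unlike $\hT_1$, the \emph{full twist} $\theta$ does not change $\s$, and it can be constructed without checking any relation of $\Es$. At an odd node it is, up to signs, conjugation by the element $t_1-(q-q^{-1})f_1e_1$. At an even node it exists because conjugation by the quantum Weyl group element preserves ideals. Given $\theta$, the conditions on the edges take a few lines, and all $m+n\geq4$ are treated alike.

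The same corollary produces the Miki automorphism. In place of the Fourier transform, it needs a single braid identity.

\medskip

The results we use without proof are Yamane's braid group action on Chevalley generators, which is needed to state the theorems, Lusztig's formulas for $U_q\mathfrak{sl}_2$, and the Bernstein presentation of the affine braid group. The isomorphism of realizations appears only to translate our conclusions into the notation of \cite{BM2}.

Several ideas are borrowed. Producing currents by translations is due to Beck \cite{B}. Proposition \ref{reduced} belongs to the family of reduced presentations in \cite{Le}, \cite{D1}, \cite{La}, \cite{HLL}. In particular, the reduction to equal modes is due to Damiani \cite{D1}, and Laurie \cite{La} constructs toroidal braid actions in the even case from a finite presentation. The locally finite part of the adjoint action comes from \cite{JL}. The braid words in Sections \ref{vert sec} and \ref{miki sec}, and the way the Miki automorphism is inverted, are those of \cite{C}, \cite{M}, \cite{BM2}. We have not seen the construction through the full twist elsewhere.

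\medskip

As in \cite{BM2}, we take $m\neq n$ and $m+n\geq4$. We assume only that $q$ is not a root of unity. The second parameter $d\neq 0$ is arbitrary.

\medskip

Section \ref{aff sec} collects what we need about the quantum affine superalgebra. Section \ref{tor sec} describes the homomorphisms out of $\Es$. Section \ref{braid sec} constructs the full twist, the braid group action and the Miki automorphism.

\section{Quantum affine superalgebra and affine braid group}\label{aff sec}

\subsection{Parities and brackets}
The ground field is $\C$, and $q\in\C^\times$ is not a root of unity. Let $m\ne n$ and $N=m+n\geq4$. Indices are read modulo $N$, and we put $\hat I=\{0,\dots,N-1\}$, $I=\hat I\setminus\{0\}$.

Let $\s=(s_1,\dots,s_N)$ have $m$ entries $1$ and $n$ entries $-1$. The node $i\in\hat I$ has parity $|i|=(1-s_is_{i+1})/2$. Since $m\neq n$, \emph{at least one node is even}. Define matrices $A$ and $M$ by
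$$A_{i,i}=s_i+s_{i+1},\qquad A_{i,i-1}=A_{i-1,i}=-s_i,\qquad M_{i,i-1}=-M_{i-1,i}=s_i,$$
all other entries being zero. The sequence $\sigma_i\s$ is obtained by exchanging $s_i$ and $s_{i+1}$, and $\tau\s=(s_N,s_1,\dots,s_{N-1})$.

Set $[X,Y]_a=XY-(-1)^{|X||Y|}aYX$ and $[X,Y]=[X,Y]_1$. Expanding both sides gives
\begin{equation}\label{jacobi}
[[X,Y]_a,Z]_b=\begin{cases}(-1)^{|Y||Z|}[[X,Z]_b,Y]_a&\text{if }[Y,Z]=0,\\ [X,[Y,Z]_b]_a&\text{if }[X,Z]=0.\end{cases}
\end{equation}
For $X,Y$ of weights $\sum a_i\alpha_i$, $\sum b_j\alpha_j$, we write $\lb{X,Y}=[X,Y]_{q^{-\sum a_iA_{i,j}b_j}}$. Anti-homomorphisms obey the sign rule.

\subsection{The superalgebra \texorpdfstring{$\Us$}{Us}}
The superalgebra $\Us=U_q\widehat{\mathfrak{sl}}_\s$ has generators $e_i,f_i$ of parity $|i|$ and weights $\alpha_i,-\alpha_i$, and commuting even generators $t_i^{\pm1}$, where $i\in\hat I$. They satisfy
$$t_ie_jt_i^{-1}=q^{A_{i,j}}e_j,\qquad t_if_jt_i^{-1}=q^{-A_{i,j}}f_j,\qquad [e_i,f_j]=\delta_{i,j}\frac{t_i-t_i^{-1}}{q-q^{-1}},$$
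and, for $x=e,f$,
\begin{align*}
&[x_i,x_j]=0&&(A_{i,j}=0),\\
&\lb{x_i,\lb{x_i,x_{i\pm1}}}=0&&(|i|=0),\\
&\lb{x_i,\lb{x_{i+1},\lb{x_i,x_{i-1}}}}=0&&(|i|=1).
\end{align*}
\emph{Each relation involves at most three nodes, and so omits at least one.} We put $c=t_0\cdots t_{N-1}$, and let $\Us^{fin}$ be the subalgebra generated by $e_i,f_i,t_i^{\pm1}$, $i\in I$. Unless it is specified, the letter $x$ stands for any of $e,f,t$.

For adjacent nodes $j-1,j$, let $\epsilon=(-1)^{|j-1||j|}$ and define
\begin{equation}\label{root vec}
\begin{aligned}
e_{(j-1,j)}&=s_jq^{-s_j}\lb{e_{j-1},e_j},&\qquad e_{(j,j-1)}&=\epsilon s_jq^{-s_j}\lb{e_j,e_{j-1}},\\
f_{(j-1,j)}&=-\epsilon\lb{f_{j-1},f_j},& f_{(j,j-1)}&=-\lb{f_j,f_{j-1}},
\end{aligned}
\end{equation}
and $t_{(j-1,j)}=t_{(j,j-1)}=t_{j-1}t_j$. For $x=e,f$ there is thus a scalar $\nu\ne0$ such that
\begin{equation}\label{root vec 2}
x_{(j-1,j)}=\nu\,[x_{j-1},x_j]_{q^{s_j}},\qquad x_{(j,j-1)}=-\nu q^{s_j}[x_{j-1},x_j]_{q^{-s_j}}.
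\end{equation}

\subsection{Action of \texorpdfstring{$\B_N$}{BN}}
The extended affine braid group $\B_N$ has generators $\tau$, $T_i$, $i\in\hat I$, and relations
$$T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(j\neq i\pm1),\qquad \tau T_i\tau^{-1}=T_{i+1}.$$
Its Bernstein elements are
$$y_j=T_{j-1}^{-1}\cdots T_1^{-1}\,\tau\,T_{N-1}\cdots T_j\qquad(1\le j\le N).$$
They commute with each other, their product is the central element $\tau^N$, and for $i\in I$
\begin{equation}\label{bernstein}
y_{i+1}=T_i^{-1}y_iT_i^{-1},\qquad T_iy_j=y_jT_i\quad(j\neq i,i+1),
\end{equation}
see \cite[Chapter 3]{Mac}. A family of maps indexed by $\s$ is regarded as one map on the direct sum, such as $U_\bullet=\oplus_\s\Us$. We use the normalization of \cite{BM2} in the following result.

\begin{prop}[{\cite[Propositions 8.2.1, 8.2.2]{Y}}]\label{yamane}
The group $\B_N$ acts on $U_\bullet$ by the isomorphisms $\tau:\Us\to U_{\tau\s}$, $x_i\mapsto x_{i+1}$, and $T_i:\Us\to U_{\sigma_i\s}$, where
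\begin{align*}
&T_i(e_i)=-s_if_it_i,\qquad T_i(f_i)=-s_{i+1}t_i^{-1}e_i,\qquad T_i(t_i)=t_i^{-1},\\
&T_i(x_j)=x_{(j,i)},\quad T_i^{-1}(x_j)=x_{(i,j)}\quad(j=i\pm1),\qquad T_i(x_j)=x_j\quad(j\ne i,i\pm1).
\end{align*}
Each element \eqref{root vec} is formed with the parity sequence of the algebra in which it lies. \qed
\end{prop}

In particular, $T_iT_j(x_i)=x_j$ for adjacent $i,j$. The elements $y_j$ preserve each $\Us$.

\begin{lem}\label{y lem}
We have $y_1(x_i)=x_i$ for $2\le i\le N-1$, $y_1(t_1)=c^{-1}t_1$, and $y_2(x_{(2,1)})=x_{(1,2)}$.
\end{lem}
\begin{proof}
The product $T_{N-1}\cdots T_1$ sends $x_i$ to $x_{i-1}$ and $t_1$ to $(t_1\cdots t_{N-1})^{-1}$. This gives the first two claims. Then $y_2T_1(x_2)=T_1^{-1}y_1(x_2)=T_1^{-1}(x_2)$.
\end{proof}

The defining relations are preserved by the anti-involution $\varphi$ which fixes $e_i,f_i$ and inverts $t_i$. (In the quartic relation, reversal changes the inner triple bracket, up to a scalar, by a multiple of $[x_i,x_{i+1}x_{i-1}]$, whose bracket with $x_i$ is zero.) It exchanges $e_{(i,j)},f_{(i,j)}$ with $e_{(j,i)},f_{(j,i)}$, and the formulas above give
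$$\varphi\,T_i\,\varphi=T_i^{-1},\qquad \varphi\,\tau=\tau\,\varphi.$$

\section{Quantum toroidal superalgebra \texorpdfstring{$\Es$}{Es}}\label{tor sec}

\subsection{Definition of \texorpdfstring{$\Es$}{Es}}
Fix $d\in\C^\times$. In a formula involving an ordered pair of nodes $i,j$, we abbreviate
$$p=q^{A_{i,j}},\qquad \mu=d^{M_{i,j}}.$$

\begin{dfn}[\cite{BM2}]\label{def E}
The superalgebra $\Es$ is generated by a central invertible element $C$ and the coefficients of
$$E_i(z)=\sum_{r\in\Z}E_{i,r}z^{-r},\quad F_i(z)=\sum_{r\in\Z}F_{i,r}z^{-r},\quad K_i^\pm(z)=\sum_{k\ge0}K^\pm_{i,\pm k}z^{\mp k}\qquad(i\in\hat I),$$
where $K^\pm_{i,0}=K_i^{\pm1}$. The $E_{i,r},F_{i,r}$ have parity $|i|$ and weights $\alpha_i,-\alpha_i$, and the other generators are even of weight zero. The relations are $K_iE_j(z)K_i^{-1}=pE_j(z)$, $K_iF_j(z)K_i^{-1}=p^{-1}F_j(z)$, and \eqref{KK1}--\eqref{S2} below.
\end{dfn}
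\begin{align}
&K_i^\pm(z)K_j^\pm(w)=K_j^\pm(w)K_i^\pm(z),\label{KK1}\\
&\frac{\mu C^{-1}z-pw}{\mu Cz-pw}K_i^-(z)K_j^+(w)=\frac{\mu pC^{-1}z-w}{\mu pCz-w}K_j^+(w)K_i^-(z),\label{KK2}\\
&(\mu z-pw)K_i^\pm(C^{-(1\pm1)/2}z)E_j(w)=(\mu pz-w)E_j(w)K_i^\pm(C^{-(1\pm1)/2}z),\label{KE}\\
&(\mu z-p^{-1}w)K_i^\pm(C^{-(1\mp1)/2}z)F_j(w)=(\mu p^{-1}z-w)F_j(w)K_i^\pm(C^{-(1\mp1)/2}z),\label{KF}\\
&[E_i(z),F_j(w)]=\frac{\delta_{i,j}}{q-q^{-1}}\bigl(\delta(Cw/z)K_i^+(w)-\delta(Cz/w)K_i^-(z)\bigr).\label{EF}
\end{align}
Here $\delta(z)=\sum_{r\in\Z}z^r$. If $A_{i,j}=0$, then $[E_i(z),E_j(w)]=[F_i(z),F_j(w)]=0$. If $A_{i,j}\ne0$, then the quadratic relations, written in modes, are
\begin{equation}\label{quad}
\begin{aligned}
\mu[E_{i,r+1},E_{j,l}]_p&=p\,[E_{i,r},E_{j,l+1}]_{p^{-1}},\\
\mu[F_{i,r+1},F_{j,l}]_{p^{-1}}&=p^{-1}[F_{i,r},F_{j,l+1}]_p.
\end{aligned}
\end{equation}
The pairs $(i,j)$ and $(j,i)$ give the same relations. Finally, for $X=E,F$,
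\begin{align}
&\Sym_{z_1,z_2}\lb{X_i(z_1),\lb{X_i(z_2),X_{i\pm1}(w)}}=0&&(|i|=0),\label{S1}\\
&\Sym_{z_1,z_2}\lb{X_i(z_1),\lb{X_{i+1}(w_1),\lb{X_i(z_2),X_{i-1}(w_2)}}}=0&&(|i|=1).\label{S2}
\end{align}

The generators $H_{i,r}$ of \cite{BM2} come from the logarithms of the series $K_i^\pm(z)$. By \eqref{EF}, the elements $E_{i,r},F_{i,r},K_i^{\pm1},C^{\pm1}$ generate $\Es$, so we describe maps by their values on these. The \emph{homogeneous grading} assigns degree $r$ to $E_{i,r},F_{i,r}$ and degree $0$ to $K_i,C$. We put $\E_\bullet=\oplus_\s\Es$. A prime marks the same object with $d$ replaced by $d^{-1}$.

\subsection{Morphisms}
The maps in this subsection are those of \cite{BM2}, and they are read off from the relations. The \emph{horizontal map} is
$$h:\Us\to\Es,\qquad e_i\mapsto E_{i,0},\quad f_i\mapsto F_{i,0},\quad t_i\mapsto K_i.$$
When working in $\Es$, we often write $x_i$, $x_{(i,j)}$ for their images under $h$. The element $K=h(c)$ is central.

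Set
$$\lambda_j=(-1)^jd^{s_1+\dots+s_j}\quad(0\le j\le N-1),\qquad \kappa=(-1)^Nd^{m-n}.$$
The shifts $\hX_j:\Es\to\Es$, the rotation $\hTa:\Es\to\E_{\tau\s}$ and the anti-isomorphism $\he:\Es\to\Es'$ fix $C$, and act by
\begin{align*}
\hX_j&:\ E_{j,r}\mapsto\lambda_j^{-1}E_{j,r-1},&&F_{j,r}\mapsto\lambda_jF_{j,r+1},&&K_j\mapsto C^{-1}K_j,\\
\hTa&:\ E_{i,r}\mapsto(-d^{s_N})^rE_{i+1,r},&&F_{i,r}\mapsto(-d^{s_N})^rF_{i+1,r},&&K_i\mapsto K_{i+1},\\
\he&:\ E_{i,r}\mapsto E_{i,-r},&&F_{i,r}\mapsto F_{i,-r},&&K_i\mapsto K_i^{-1}.
\end{align*}
The shift $\hX_j$ fixes the generators at all nodes other than $j$. Let $\zeta$ multiply $E_{0,r}$ by $\kappa^{-1}$ and $F_{0,r}$ by $\kappa$, and fix the other generators. Then
\begin{gather}
\hTa\hX_j\hTa^{-1}=\hX_{j+1}\quad(j\ne N-1),\qquad \hTa\hX_{N-1}\hTa^{-1}=\zeta\hX_0,\label{tau X}\\
\hTa h=h\tau,\qquad \he h=h'\varphi,\qquad \he'\hX_j'\he=\hX_j^{-1}.\notag
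\end{gather}
The automorphism $\hTa^N$ multiplies elements of degree $r$ by $\kappa^r$. We set
$$Y_j=\hX_j\hX_{j-1}^{-1}\qquad(j\in\hat I).$$

The new Drinfeld realization of the affine algebra is generated by elements $x^\pm_{j,r}$, $k_j^{\pm1}$, $c^{\pm1}$, $j\in I$. It has the anti-involution $\eta:x^\pm_{j,r}\mapsto x^\pm_{j,-r}$, $k_j\mapsto k_j^{-1}$, $c\mapsto c$, and the \emph{vertical map} to $\Es$,
$$v:\ x^+_{j,r}\mapsto d^{r(s_1+\dots+s_j)}E_{j,r},\quad x^-_{j,r}\mapsto d^{r(s_1+\dots+s_j)}F_{j,r},\quad k_j\mapsto K_j,\quad c\mapsto C.$$
Clearly $\he'v'=v\eta$. The statements of \cite{BM2} identify this realization with $\Us$ by Yamane's map \cite[Theorem 8.5.1]{Y},
\begin{equation}\label{iota}
\iota:\ x^+_{j,r}\mapsto(-1)^{jr}(y_1\cdots y_j)^{-r}(e_j),\quad x^-_{j,r}\mapsto(-1)^{jr}(y_1\cdots y_j)^{r}(f_j),\quad k_j\mapsto t_j,\quad c\mapsto c.
\end{equation}
None of our constructions depends on $\iota$.

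\begin{lem}\label{gen lem}
For any $j\in\hat I$, the algebra $\Es$ is generated by the subalgebras $\hX_j^rh(\Us)$, $r\in\Z$. Hence two endomorphisms of $\E_\bullet$ which agree on $h(U_\bullet)$ and commute with $\hX_j$ are equal.
\end{lem}
\begin{proof}
These subalgebras contain $C^{\pm1}$, all $E_{j,r},F_{j,r}$, and all zero modes. By \eqref{EF} we get $K_j^\pm(z)$. By \eqref{KE} and \eqref{KF} we get all modes at the nodes $j\pm1$, and we continue around the diagram.
\end{proof}

\subsection{A reduced presentation}
\begin{prop}\label{reduced}
The superalgebra $\Es$ is presented by the generators $E_{i,r},F_{i,r},K_i^{\pm1}$, a central invertible $C$, and the following relations.
\begin{itemize}
\item[(R1)] For all integers $r_0,\dots,r_{N-1}$, the elements $E_{i,r_i}$, $F_{i,-r_i}$, $C^{r_i}K_i$ satisfy the relations of the generators $e_i,f_i,t_i$ of $\Us$.
\item[(R2)] The relations \eqref{quad} hold for $j=i\pm1$.
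\end{itemize}
\end{prop}
\begin{proof}
These relations hold in $\Es$. Let $\mathcal A$ be the algebra they define. We must find series $K_i^\pm(z)$ in $\mathcal A$ for which all relations of Definition \ref{def E} hold.

Two maps $\mathcal A\to\mathcal A'$ reduce the work. The anti-isomorphism $\he$ turns statements on $K^+$ into statements on $K^-$, by the rule $\he(K_i^+(z))=K_i^-(C^{-1}z^{-1})$. The isomorphism
$$E_{i,r}\mapsto F_{i,-r},\quad F_{i,r}\mapsto(-1)^{|i|}E_{i,-r},\quad K_i\mapsto K_i^{-1},\quad C\mapsto C^{-1}$$
turns relations among the $E$'s into relations among the $F$'s. Note that \eqref{quad} holds in $\mathcal A$ for all $j\neq i$, since both sides vanish for non-adjacent nodes.

\smallskip
\emph{Step 1: one quadratic relation at each node.} We claim that
\begin{equation}\label{one node}
E_{i,r}^2=0\quad(|i|=1),\qquad [E_{i,r+1},E_{i,r}]_{q^{A_{i,i}}}=0\quad(|i|=0).
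\end{equation}
The first is part of (R1). For the second, take $j=i+1$, so that $q^{A_{i,i}}=p^{-2}$. By (R1), $[E_{i,r},[E_{i,r},E_{j,1}]_{p^{-1}}]_p=0$. By (R2), this gives $[E_{i,r},[E_{i,r+1},E_{j,0}]_p]_p=0$. Bracketing with $F_{j,0}$ replaces $E_{j,0}$ by a multiple of $K_j-K_j^{-1}$. Since $[E_{i,r+1},K_j^{-1}]_p=0$, what remains is
$$(1-p^2)\,(E_{i,r}E_{i,r+1}-p^2E_{i,r+1}E_{i,r})\,K_j=0.$$

\emph{Step 2: the Cartan currents.} Define linear maps $\Lambda_i:\C[a^{\pm1},b^{\pm1}]\to\mathcal A$ by
$$\Lambda_i(a^rb^{r'})=(q-q^{-1})\,C^{-r}[E_{i,r},F_{i,r'}],$$
and put $K^+_{i,0}=K_i$ and $K^+_{i,k}=\Lambda_i(b^k)$ for $k\geq1$. We prove by induction on $k\ge1$ the statement
\begin{itemize}
\item[$(P_k)$] every $\Lambda_i$ vanishes on the homogeneous multiples of $a-b$ of degrees $1,\dots,k$.
\end{itemize}

We first draw a consequence of $(P_k)$. For $j\neq i$, bracket the two relations \eqref{quad} with $F_{i,k-1-r}$ and $E_{i,k-1-r}$, respectively. By \eqref{jacobi} we obtain
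\begin{equation}\label{KE modes}
\begin{aligned}
\mu C[K^+_{i,k},E_{j,l}]_p&=p\,[K^+_{i,k-1},E_{j,l+1}]_{p^{-1}},\\
\mu[K^+_{i,k},F_{j,l}]_{p^{-1}}&=p^{-1}[K^+_{i,k-1},F_{j,l+1}]_p.
\end{aligned}
\end{equation}
For $k=1$ the terms with $K_i^{-1}$ drop out, because $[K_i^{-1},E_{j,l+1}]_{p^{-1}}=[K_i^{-1},F_{j,l+1}]_p=0$. In this case we do not need $(P_1)$: take $r=-1$ in the first relation and $r=0$ in the second.

For $j=i$, bracket \eqref{one node} with $r=l$, and its counterpart for $F$, with the modes of $F_i(z)$ and $E_i(z)$, respectively. For even $i$ this gives \eqref{KE modes} again. For odd $i$ it shows that $K^+_{i,k}$ commutes with $E_{i,l},F_{i,l}$, so both sides of \eqref{KE modes} vanish.

Let $G_{i,j}(u)=(\mu p-u)/(\mu-pu)\in\C[[u]]$. Equations \eqref{KE modes} say that, modulo $z^{-k-1}$, conjugation by $K_i^+(z)$ multiplies $E_j(w)$ by $G_{i,j}(w/Cz)$ and $F_j(w)$ by $G_{i,j}(w/z)^{-1}$. Hence
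\begin{equation}\label{Ad}
\Ad K_i^+(z)\,\Lambda_j(Q)\equiv\Lambda_j\Bigl(\frac{G_{i,j}(a/z)}{G_{i,j}(b/z)}\,Q\Bigr)\pmod{z^{-k-1}}.
\end{equation}
For $l\ge1$, the coefficient of $z^{-l}$ in this ratio is $a-b$ times a homogeneous polynomial of degree $l-1$. The value of that polynomial at $a=b=1$ is the coefficient of $u^l$ in $u\,\partial_u\log G_{i,j}(u)$, namely
$$\beta_{i,j}(l)=\mu^{-l}(p^l-p^{-l}).$$
This number is nonzero if $A_{i,j}\ne0$. The coefficient of $z^{-1}$ in \eqref{Ad} reads
\begin{equation}\label{ad1}
[K^+_{i,1},\Lambda_j(Q)]=\beta_{i,j}(1)\,\Lambda_j((a-b)Q)\,K_i,
\end{equation}
and for $j\neq i$ this holds without any hypothesis.

Take $i=j+1$ and $Q$ of degree $0$ in \eqref{ad1}. By (R1), $\Lambda_j(Q)$ lies in the algebra generated by $K_j^{\pm1},C^{\pm1}$, so the left side vanishes. This proves $(P_1)$.

Now assume $(P_k)$. By \eqref{ad1} with $i=j+1$, the map $\Lambda_j$ kills the multiples of $(a-b)^2$ of degree $k+1$. So there is $D_j\in\mathcal A$ such that $\Lambda_j((a-b)Q)=Q(1,1)D_j$ for all $Q$ of degree $k$. We compute one commutator in two ways, using \eqref{ad1} with $i,j$ exchanged and $Q=b^k$, and using \eqref{Ad} with $Q=b$:
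$$[K^+_{j,1},K^+_{i,k}]=\beta_{j,i}(1)D_iK_j,\qquad [K^+_{i,k},K^+_{j,1}]=\beta_{i,j}(k)D_jK_i.$$
Therefore
$$\beta_{j,i}(1)D_iK_j+\beta_{i,j}(k)D_jK_i=0\qquad(i,j\in\hat I).$$
If $i=j$ is an even node, then
$$\beta_{i,i}(1)+\beta_{i,i}(k)=\pm(q^{k+1}-q^{-k-1})(q^{k-1}+q^{1-k})\neq0,$$
so $D_i=0$. Taking adjacent $i,j$, we get $D_j=0$ for all $j$. This is $(P_{k+1})$.

\smallskip
\emph{Step 3: the relations with Cartan currents.} Define $K_i^-(z)$ by means of $\he$. Relation \eqref{EF} follows from the statements $(P_k)$, their images under $\he$, and (R1). Relations \eqref{KE} and \eqref{KF} are \eqref{KE modes} and its image under $\he$. Relation \eqref{KK1} follows from \eqref{Ad} and $(P_k)$.

Conjugation by $K_j^+(w)$ multiplies $[E_i(z),F_i(u)]$ by $G_{j,i}(z/Cw)/G_{j,i}(u/w)$. This factor is $1$ at $z=Cu$, and $K_i^+(u)$ is fixed. So by \eqref{EF}, the conjugation multiplies $K_i^-(z)$ by $G_{j,i}(z/Cw)/G_{j,i}(Cz/w)$. This is \eqref{KK2}.

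\smallskip
\emph{Step 4: the symmetric relations.} It remains to prove, for the $E$'s, the Serre relations and the quadratic relations with $j=i$. Each has the form $\Sigma=0$, where $\Sigma$ is a series symmetric in the arguments $z_1,z_2$ of two copies of $E_i$. For the quadratic relations, $\Sigma$ is $\Sym E_i(z_1)E_i(z_2)$ or $\Sym\,(z_1-q^{A_{i,i}}z_2)E_i(z_1)E_i(z_2)$.

Let $V$ be the space of symmetric Laurent polynomials $Q(z_1,z_2)$ such that $Q\Sigma$ has zero constant term in $z_1,z_2$. By (R1) and \eqref{one node}, it contains $(z_1z_2)^r$ for all $r\in\Z$. For $j=i+1$, the commutator with $CK_j^{-1}K^+_{j,1}$ multiplies $E_l(w)$ by $\beta_{j,l}(1)w$. So it multiplies $\Sigma$ by $\beta_{j,i}(1)(z_1+z_2)$ plus a linear form in the other variables. Hence $(z_1+z_2)V\subset V$. Thus $V$ contains all symmetric Laurent polynomials, and $\Sigma=0$.
\end{proof}

\subsection{Frames}
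Write \eqref{quad} for the pair $(j,j-1)$, with $(r,l)=(-1,0)$ for $E$ and $(r,l)=(0,-1)$ for $F$. With $\epsilon$ as in \eqref{root vec}, we get
$$\epsilon\lb{E_{j,-1},E_{j-1,1}}=-d^{s_j}\lb{e_{j-1},e_j},\qquad \lb{F_{j,1},F_{j-1,-1}}=-\epsilon d^{-s_j}\lb{f_{j-1},f_j}.$$
Since $-d^{s_j}\lambda_{j-1}/\lambda_j=\kappa^{\delta_{j,0}}$, these relations are equivalent to
\begin{equation}\label{edge}
Y_j(e_{(j,j-1)})=\kappa^{\delta_{j,0}}e_{(j-1,j)},\qquad Y_j(f_{(j,j-1)})=\kappa^{-\delta_{j,0}}f_{(j-1,j)}.
\end{equation}
Note also that $Y_j$ fixes $t_{j-1}t_j$.

\begin{dfn}
An $\s$-frame in a superalgebra $\mathcal D$ consists of a homomorphism $g:\Us\to\mathcal D$, commuting automorphisms $Z_j$, $j\in\hat I$, with product $1$, and an even invertible central element $\gamma$ fixed by them, such that for all $j\in\hat I$
\begin{itemize}
\item[(F1)] $Z_jg(x_i)=g(x_i)$ for $i\neq j-1,j$, and $Z_jg(t_j)=\gamma^{-1}g(t_j)$;
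\item[(F2)] $Z_jg(e_{(j,j-1)})=\kappa^{\delta_{j,0}}g(e_{(j-1,j)})$ and $Z_jg(f_{(j,j-1)})=\kappa^{-\delta_{j,0}}g(f_{(j-1,j)})$.
\end{itemize}
\end{dfn}

For example, $(h,Y,C)$ is an $\s$-frame in $\Es$. It is the universal one.

\begin{cor}\label{frame cor}
For every $\s$-frame $(g,Z,\gamma)$ in $\mathcal D$ there is a homomorphism $\Theta:\Es\to\mathcal D$ such that $\Theta h=g$, $\Theta Y_j=Z_j\Theta$ and $\Theta(C)=\gamma$.
\end{cor}
\begin{proof}
Define $\Theta$ on generators by $\Theta(Y_i^rx_i)=Z_i^rg(x_i)$ and $\Theta(C)=\gamma$. By (F1) and $\prod Z_j=1$, a product $\prod Z_j^{a_j}$ acts on $g(x_i)$ as $Z_i^{a_i-a_{i+1}}$. The same is true of the $Y_j$, so $\Theta Y_j=Z_j\Theta$ on generators.

Each relation in (R1) and (R2) involves at most three nodes. As $N\geq4$, the differences $a_i-a_{i+1}$ at these nodes can be prescribed arbitrarily. So, up to a scalar, each such relation is the image under some $\prod Y_j^{a_j}$ of a relation of $\Us$ or of \eqref{edge}. The map $\Theta$ respects the former because $g$ is a homomorphism, and the latter by (F2).
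\end{proof}

\section{Toroidal braid group}\label{braid sec}

\subsection{The full twist}
For even nodes we need some facts in rank one. Let $p=q^{\pm1}$, and let $L=U_p\gl_2$ be the Hopf algebra generated by $\se,\sff$ and commuting grouplike elements $\st,\sk$, with
\begin{gather*}
\st\se=p^2\se\st,\quad \st\sff=p^{-2}\sff\st,\quad \sk\se=p^{-1}\se\sk,\quad \sk\sff=p\sff\sk,\quad [\se,\sff]=\frac{\st-\st^{-1}}{p-p^{-1}},\\
\Delta\se=\se\otimes1+\st\otimes\se,\qquad \Delta\sff=\sff\otimes\st^{-1}+1\otimes\sff.
\end{gather*}
An $L$-module is \emph{integrable} if it is a sum of finite-dimensional modules and $\st,\sk$ are diagonalizable with eigenvalues in $q^\Z$. There is a faithful integrable module. Lusztig's operator $\sw=T''_{i,1}$ acts invertibly on every integrable module, commutes with module maps, and has the following properties \cite[5.2.1--5.2.4, 5.3.4]{Lu}.
\begin{itemize}
\item[(W1)] Conjugation by $\sw$ sends $\se,\sff,\st,\sk$ to $-\sff\st,\ -\st^{-1}\se,\ \st^{-1},\ \sk\st$.
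\item[(W2)] Let $\sff\xi=0$. If $\st\xi=\xi$, then $\sw\xi=\xi$. If $\st\xi=p^{-1}\xi$, then $\sw\xi=\se\xi$ and $\sw\se\xi=-p\xi$.
\item[(W3)] On a tensor product, $\sw$ acts as $(\sw\otimes\sw)\sum_{l\geq0}c_l\,\sff^l\otimes\se^l$, for certain scalars $c_l$ with $c_0=1$ and $c_1=p-p^{-1}$.
\end{itemize}
On an algebra receiving a homomorphism from $L$, the adjoint action is given by
$$\se\triangleright X=\se X-\st X\st^{-1}\se,\qquad \sff\triangleright X=[\sff,X]\,\st,$$
and by conjugation for $\st,\sk$. An element is \emph{finite} if it lies in an integrable submodule. The finite elements form a subalgebra. In $L$ itself, $\st^{-1}$, $\se\st^{-1}$, $\sff$ and $(\sk^2\st)^{\pm1}$ are finite.

\begin{lem}\label{twist}
There is an automorphism $\theta$ of $\Es$ which fixes $C$, commutes with $\hX_j$ for $j\neq1$, and satisfies $\theta h=hT_1^2$.
\end{lem}
\begin{proof}
Let $\varsigma$ be the involution of $\Es$ which changes the signs of $E_{j,r},F_{j,r}$ for $j=0,2$.

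\smallskip
\emph{The node $1$ is odd.} Then $e_1^2=f_1^2=0$, and $t_1$ commutes with $e_1,f_1$. Set
$$u=t_1-(q-q^{-1})f_1e_1=t_1^{-1}+(q-q^{-1})e_1f_1.$$
Since $(u-t_1)(u-t_1^{-1})=0$, the element $u$ is invertible. We define
$$\theta(X)=\varsigma(u^{-1}Xu).$$
This map commutes with $\hX_j$, $j\neq1$, because $\hX_j$ fixes $u$. We have
$$ue_1=t_1e_1,\qquad e_1u=t_1^{-1}e_1,\qquad uf_1=t_1^{-1}f_1,\qquad f_1u=t_1f_1.$$
So $\theta(e_1)=t_1^{-2}e_1=T_1^2(e_1)$ and $\theta(f_1)=t_1^2f_1=T_1^2(f_1)$. Both $\theta$ and $T_1^2$ fix all $t_j$, and all $x_j$ with $j\neq0,1,2$. For $j=0,2$, put $a=q^{-A_{1,j}}$ and $\epsilon=(-1)^{|j|}$. Then
\begin{align*}
\lb{e_1,e_j}\,u&=e_1e_jt_1-\epsilon(q-q^{-1})e_1f_1e_je_1-\epsilon a\,e_je_1t_1^{-1}=-\epsilon\,u\,\lb{e_j,e_1},\\
\lb{f_1,f_j}\,u&=f_1f_jt_1^{-1}+\epsilon(q-q^{-1})f_1e_1f_jf_1-\epsilon a\,f_jf_1t_1=-\epsilon\,u\,\lb{f_j,f_1}.
\end{align*}
By \eqref{root vec}, $\theta$ sends $x_{(1,j)}=T_1^{-1}(x_j)$ to $x_{(j,1)}=T_1(x_j)$. Thus $\theta h=hT_1^2$ on a set of generators of $\Us$.

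\smallskip
\emph{The node $1$ is even.} Let $s=s_1=s_2$ and $p=q^s$. Map $L$ to $\Es$ by
$$\se\mapsto e_1,\qquad \sff\mapsto sf_1,\qquad \st\mapsto t_1,\qquad \sk\mapsto t_2.$$
The algebra $\Es$ has an involution $\omega$ which changes the signs of $F_{j,r}$ and $K_j$ for $j=0,2$ and fixes the other generators. Let $R\subset\Es$ be the subalgebra of finite elements fixed by $\omega$. It is stable under the adjoint action.

The subalgebra $R$ contains $C^{\pm1}$, $(K_0K_2^{-1})^{\pm1}$ and the generators at the nodes $3,\dots,N-1$, since these commute with $\se,\sff$. For $j=0,2$, it also contains $E_{j,r}$ and $F_{j,r}K_j$. Indeed, by \eqref{EF} and \eqref{S1}, they are a lowest and a highest vector of two-dimensional modules. By Lemma \ref{gen lem}, the multiplication map from the smash product $B=R\#L$ to $\Es$ is therefore onto. Let $J$ be its kernel.

Let $V$ be a faithful integrable $L$-module. Then $B$ acts faithfully on $R\otimes V$, which is integrable as an $L$-module. Regard $B$ as an algebra of operators on this space. The map $X\otimes\xi\mapsto X\xi$, for finite $X\in B$, is $L$-linear. So (W3) and (W1) give
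\begin{equation}\label{conj}
\sw X\sw^{-1}=\sum_{l\geq0}c_l\,(\sw\sff^l\triangleright X)\,(-\sff\st)^l\ \in\ LXL.
\end{equation}
Inverting (W3) gives $\sw^{-1}X\sw\in LXL$ in the same way. In particular, $\Ad\sw$ is an automorphism of $B$.

We claim that it preserves $J$. Write $B=B_0\oplus B_0\sk$, where $B_0$ is generated by $R,\se,\sff,\st^{\pm1},\sk^{\pm2}$. The two summands map to different eigenspaces of $\omega$, so $J$ is generated by $J\cap B_0$. The algebra $B_0$ is generated by $\st$ and finite elements, and $\st^{-1}$ is finite. So for every $X\in B_0$, the element $X\st^{-l}$ is finite for large $l$. Hence $J$ is generated by finite elements, and $\sw^{\pm1}J\sw^{\mp1}\subset J$ by \eqref{conj} and its analogue for $\sw^{-1}$.

Thus $\Ad\sw$ induces an automorphism $S$ of $\Es$. On $\se,\sff,\st,\sk$ it is given by (W1). By \eqref{conj} and (W2), it fixes $C$, $K_0K_2^{-1}$ and the generators at the nodes $3,\dots,N-1$. For $j=0,2$ we get $S(K_j)=K_j\st$ and
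\begin{align*}
S(E_{j,r})&=[\se,E_{j,r}]_{p^{-1}},\\
S(F_{j,r}K_j)&=-p\,[\sff,F_{j,r}]_pK_j\st-(p-p^{-1})F_{j,r}K_j\sff\st=[F_{j,r},\sff]_p\,K_j\st.
\end{align*}
These formulas show that $S$ commutes with $\varsigma$ and with $\hX_j$, $j\neq1$. They also show that $hT_1=Sh$ if $s=-1$, and $hT_1=\varsigma Sh$ if $s=1$. We take $\theta=S^2$.
\end{proof}

\subsection{Action of \texorpdfstring{$\B_N$}{BN} on \texorpdfstring{$\E_\bullet$}{E}}
The next theorem contains \cite[Theorem 5.1]{BM2}.

\begin{thm}\label{braid thm}
For each $i\in\hat I$ there is a unique family of isomorphisms $\hT_i:\Es\to\E_{\sigma_i\s}$ such that
\begin{equation}\label{char}
\hT_ih=hT_i,\qquad \hT_i\hX_j=\hX_j\hT_i\quad(j\neq i).
\end{equation}
They preserve the homogeneous grading and satisfy
\begin{gather}
\hTa\hT_i=\hT_{i+1}\hTa,\qquad \he'\hT_i'\he=\hT_i^{-1},\label{rot eta}\\
\hT_i\hT_{i+1}\hT_i=\hT_{i+1}\hT_i\hT_{i+1},\qquad \hT_i\hT_j=\hT_j\hT_i\quad(j\neq i\pm1),\label{cox}\\
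\hT_1^{-1}Y_1\hT_1^{-1}=Y_2,\label{bern}\\
\hT_i\,v=v\,\iota^{-1}T_i\,\iota\quad(i\in I).\label{vert}
\end{gather}
\end{thm}
\begin{proof}
We show that the following data form an $\s$-frame in $\E_{\sigma_1\s}$:
$$g=hT_1,\qquad Z_1=\theta Y_2,\qquad Z_2=Y_1\theta^{-1},\qquad Z_j=Y_j\quad(j\neq1,2),\qquad\gamma=C.$$
The twist $\theta$ commutes with $Y_j$ for $j\ne1,2$, and with $Y_1Y_2=\hX_2\hX_0^{-1}$. So the $Z_j$ commute, $Z_1Z_2=Y_1Y_2$, and $\prod Z_j=1$. We shall use that $\theta(x_{(1,j)})=x_{(j,1)}$ for $j=0,2$.

\emph{The case $j=1,2$.} Both $Z_1$ and $Z_2$ fix $g(x_i)=x_i$ for $3\le i\le N-1$. They multiply $g(t_1)=t_1^{-1}$ and $g(t_2)=t_1t_2$, respectively, by $C^{-1}$. The rest of (F1) is the old relation \eqref{edge}:
$$Z_1g(x_2)=\theta Y_2(x_{(2,1)})=\theta(x_{(1,2)})=g(x_2),\qquad Z_2g(x_0)=Y_1(x_{(1,0)})=x_{(0,1)}=g(x_0).$$
In turn, (F2) is the old condition (F1). Indeed, $g(x_{(1,i)})=x_i$ and $g(x_{(i,1)})=\theta(x_i)$ for $i=0,2$, so
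$$Z_1g(x_{(1,0)})=\theta Y_2(x_0)=\theta(x_0)=g(x_{(0,1)}),\qquad Z_2g(x_{(2,1)})=Y_1(x_2)=x_2=g(x_{(1,2)}).$$

\emph{The case $j\neq1,2$.} Now $Y_j$ fixes $x_1$. Since $T_1(x_i)$ involves only the nodes $i$ and $1$, condition (F1) holds. The sign $s_j$ is not moved by $\sigma_1$, and at most one of the nodes $j-1,j$ is adjacent to $1$, because $N\geq4$. If neither is, then (F2) is \eqref{edge}. Otherwise, \eqref{jacobi} and \eqref{root vec 2} give, for $x=e,f$,
$$g(x_{(j,j-1)})=\alpha\,[x_{(j,j-1)},x_1]_b,\qquad g(x_{(j-1,j)})=\alpha\,[x_{(j-1,j)},x_1]_b,$$
with the same scalars $\alpha,b$ in both formulas. So (F2) follows by bracketing \eqref{edge} with $x_1$.

\smallskip
Corollary \ref{frame cor} now gives a homomorphism $\hT_1$ with $\hT_1h=hT_1$, $\hT_1Y_j=Z_j\hT_1$ and $\hT_1(C)=C$. It commutes with $Y_1Y_2$ and with $Y_j$, $j\neq1,2$, hence with all $\hX_j\hX_k^{-1}$, $j,k\neq1$. Choosing $k\neq1,j$, we find that for $i=1$
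\begin{equation}\label{explicit}
\hT_i(\hX_j^rx_j)=\hX_j^r\,hT_i(x_j)\qquad(j\neq i,\ r\in\Z).
\end{equation}
The right side is the formula for $T_i(x_j)$ with $\hX_j^rx_j$ in place of $x_j$. By \eqref{tau X}, the rotation sends $\hX_j^rx_j$ to a multiple of $\hX_{j+1}^rx_{j+1}$, with a factor independent of $\s$. Therefore, for every integer $i$, the map $\hT_i=\hTa^{i-1}\hT_1\hTa^{1-i}$ fixes $C$ and satisfies $\hT_ih=hT_i$ and \eqref{explicit}. Checking on the generators from Lemma \ref{gen lem}, we see that $\hT_i$ is graded and commutes with $\hX_j$ for $j\neq i$.

The remaining identities follow from the uniqueness in Lemma \ref{gen lem}. First, $\hT_i$ is determined by \eqref{char}. So it depends only on $i$ modulo $N$, and $\hTa\hT_i=\hT_{i+1}\hTa$. Next, $\hT_1^2$ and $\theta$ agree on $h(U_\bullet)$ and commute with $\hX_0$, so they are equal. Hence every $\hT_i$ is invertible, and $\hT_1Y_1=\theta Y_2\hT_1$ becomes \eqref{bern}. In \eqref{cox} and in the second identity of \eqref{rot eta}, the two sides agree on $h(U_\bullet)$. They also commute with $\hX_k$ for any node $k$ which does not occur in the identity.

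Finally, \eqref{vert} follows from Proposition \ref{vert prop} below, whose proof uses only the other assertions.
\end{proof}

\begin{cor}\label{iso cor}
For fixed $m,n$, all the superalgebras $\Es$ are isomorphic. \qed
\end{cor}

\begin{rem}
An even node does not change $\s$, so the corollary needs only the odd case of Lemma \ref{twist}. For $N=3$, the parity sequences are rotations of each other, and the isomorphisms are given by $\hTa$, as noted in \cite{BM2}.
\end{rem}

\begin{cor}\label{tor cor}
Put $\cY_j=Y_j$ for $j\in I$, and $\cY_0=\zeta Y_0$. The automorphisms $\cY_j$ commute, and for $i\in I$
$$\hTa\cY_i\hTa^{-1}=\cY_{i+1}=\hT_i^{-1}\cY_i\hT_i^{-1},\qquad \hT_i\cY_j=\cY_j\hT_i\quad(j\neq i,i+1).$$
Thus $\hTa,\hT_i,\cY_j$ define an action of the toroidal braid group on $\E_\bullet$.
\end{cor}
\begin{proof}
The $\hX_j$ and $\zeta$ commute. By \eqref{tau X}, $\cY_j=\hTa^{j-1}Y_1\hTa^{1-j}$ for $1\le j\le N$. By \eqref{char}, $Y_1$ commutes with $\hT_2,\dots,\hT_{N-1}$. Conjugate this fact and \eqref{bern} by powers of $\hTa$.
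\end{proof}

\subsection{The vertical subalgebra}\label{vert sec}
Consider the automorphism
$$\pi=Y_1\hT_1^{-1}\cdots\hT_{N-1}^{-1},$$
which maps $\Es$ to $\E_{\tau\s}$. It plays the role of the rotation in the vertical direction.

\begin{prop}\label{vert prop}
There is a homomorphism $\bar v:\Us\to\Es$ which agrees with $h$ on $\Us^{fin}$ and satisfies
$$\bar v\tau=\pi\bar v,\qquad \bar vT_i=\hT_i\bar v,\qquad \bar vy_i=Y_i\bar v\qquad(i\in I).$$
Moreover, $\bar v\iota=v$.
\end{prop}
\begin{proof}
For $1\le i\le N-2$, the map $Y_1$ commutes with $\hT_{i+1}$ and fixes $x_{i+1}$. Hence
\begin{equation}\label{pi}
\pi\hT_i\pi^{-1}=\hT_{i+1},\qquad \pi(x_i)=x_{i+1}\qquad(1\le i\le N-2).
\end{equation}
Let
$$\Omega=(\hT_2^{-1}\hT_1^{-1})(\hT_3^{-1}\hT_2^{-1})\cdots(\hT_{N-1}^{-1}\hT_{N-2}^{-1}).$$
The factor $\hT_{k+1}^{-1}\hT_k^{-1}$ sends $x_{k+1}$ to $x_k$ and conjugates $\hT_{k+1}$ to $\hT_k$. With \eqref{bern}, this gives
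$$\pi^2=Y_1\hT_1^{-1}Y_1\,\Omega\,\hT_{N-1}^{-1}=Y_1Y_2\,\hT_1\Omega\hT_{N-1}^{-1}=Y_1Y_2\,\Omega,\qquad \pi^2(x_{N-1})=x_1.$$
So $\bar v(x_i)=\pi^{i-1}(x_1)$ depends only on $i$ modulo $N$, and equals $h(x_i)$ for $i\in I$. Every relation of $\Us$ omits a node, so a rotation takes it to a relation among nodes in $I$. Hence $\bar v$ is a homomorphism, and $\bar v\tau=\pi\bar v$.

For $i\in I$, the identity $\bar vT_i=\hT_i\bar v$ holds on $\Us^{fin}$ by \eqref{char}. Applying $\pi$ turns the identity for $T_1$ on $x_0$ into the identity for $T_2$ on $x_1$. So it holds everywhere for $i=1$, and then for all $i\in I$ by \eqref{pi}.

It follows that $\bar vy_1=\pi\hT_{N-1}\cdots\hT_1\bar v=Y_1\bar v$. Then $\bar vy_i=Y_i\bar v$ by \eqref{bernstein} and Corollary \ref{tor cor}. Evaluating the case $i=1$ on $t_1$ gives $\bar v(c)=C$. Since $Y_1\cdots Y_j=\hX_j\hX_0^{-1}$, formula \eqref{iota} shows that $\bar v\iota=v$ on generators.
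\end{proof}

\subsection{Miki automorphism}\label{miki sec}
We now obtain the Miki automorphism of \cite{BM2} from a second frame.

\begin{thm}\label{miki thm}
There is an automorphism $\psi$ of $\Es$ such that
$$\psi\,v=h\,\iota,\qquad \psi\,h\,\iota=v\,\eta\,\iota^{-1}\varphi\,\iota,\qquad \psi^{-1}=\he'\,\psi'\,\he.$$
In particular, $\psi$ exchanges the horizontal and vertical subalgebras.
\end{thm}
\begin{proof}
Put
$$g=\he'\,\bar v'\varphi:\Us\to\Es,\qquad \rho=\he'\pi'\he=Y_1^{-1}\hT_1\cdots\hT_{N-1}.$$
The homomorphism $g$ agrees with $h$ on $\Us^{fin}$, and $g\tau=\rho g$. Since $\bar v\iota=v$ and $\he'v'=v\eta$, the first two identities of the theorem follow from
\begin{equation}\label{psi}
\psi\bar v=h,\qquad \psi h=g.
\end{equation}

By Theorem \ref{braid thm}, the group $\B_N$ acts on $\E_\bullet$ through $\hTa$ and the $\hT_i$. Let $\hy_j$ be the image of $y_j$, so that $\hy_jh=hy_j$. We claim that
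\begin{equation}\label{cross}
\rho\,\hy_j\,\rho^{-1}=\hy_{j+1}\qquad(1\le j\le N-1).
\end{equation}
Write $T=\hT_1$, and recall that $Y_1$ and $\hy_1$ commute with $\hT_2,\dots,\hT_{N-1}$. Substitute $\hTa=\hy_1\hT_1^{-1}\cdots\hT_{N-1}^{-1}$ and \eqref{bern} into $\hTa Y_1=Y_2\hTa$. This gives $\hy_1T^{-1}Y_1=T^{-1}Y_1T^{-1}\hy_1T^{-1}$, that is,
$$\rho\,\hy_1\rho^{-1}=Y_1^{-1}T\,\hy_1T^{-1}Y_1=T^{-1}\hy_1T^{-1}=\hy_2.$$
The other cases follow from \eqref{bernstein}, since $\rho\hT_i\rho^{-1}=\hT_{i+1}$ for $1\le i\le N-2$.

The element $K$ is fixed by $\hTa$, the $\hT_i$ and $\rho$. By Lemma \ref{y lem},
$$\hy_1g(x_i)=g(x_i)\quad(i\neq0,1),\qquad \hy_1g(t_1)=K^{-1}g(t_1),\qquad \hy_2\,g(x_{(2,1)})=g(x_{(1,2)}).$$
Apply powers of $\rho$ and use \eqref{cross}. We find that $g$, $\hy_1,\dots,\hy_N$ and $K$ satisfy (F1) and (F2) with $\kappa$ replaced by $1$. Now put
$$Z_j=\hy_j\quad(j\in I),\qquad Z_0=\hTa^{-N}\hy_N.$$
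These automorphisms of $\Es$ commute and have product $1$. All $g(x_i)$ have degree $0$, except for $g(e_0)=\rho^{-1}(e_1)$ and $g(f_0)=\rho^{-1}(f_1)$, which have degrees $-1$ and $1$. So $\hTa^{-N}$ multiplies these two elements by $\kappa$ and $\kappa^{-1}$ and fixes the others. Hence $(g,Z,K)$ is an $\s$-frame.

Corollary \ref{frame cor} gives an endomorphism $\psi$ of $\Es$ with $\psi h=g$ and $\psi Y_1=\hy_1\psi$. The maps $\psi\bar v$ and $h$ agree on $\Us^{fin}$, and both intertwine $y_1$ with $\hy_1$. They are therefore equal, because
$$x_0=\tau(x_{N-1})=y_1T_1^{-1}\cdots T_{N-1}^{-1}(x_{N-1})\in y_1(\Us^{fin}).$$
This proves \eqref{psi}.

Finally, let $\chi=\he'\psi'\he$. From \eqref{psi} for $d^{-1}$ we get
$$\chi h=\he'\psi'h'\varphi=\he'g'\varphi=\bar v,\qquad \chi g=\he'\psi'\bar v'\varphi=\he'h'\varphi=h.$$
So $\chi\psi$ is the identity on the images of $h$ and $\bar v$, and $\psi\chi$ is the identity on the images of $h$ and $g$. The images of $\bar v$ and of $g$ each contain all $Y_1^r(x_1)=\hX_1^r(x_1)$. By Lemma \ref{gen lem}, each of them generates $\Es$ together with $h(\Us)$. Thus $\chi=\psi^{-1}$.
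\end{proof}

\begin{thebibliography}{BM2}

\bibitem[B]{B} J. Beck, \emph{Braid group action and quantum affine algebras}, Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem[BM1]{BM1} L. Bezerra and E. Mukhin, \emph{Quantum toroidal algebra associated with $\gl_{m|n}$}, Algebr. Represent. Theory \textbf{24} (2021), 541--564.

\bibitem[BM2]{BM2} L. Bezerra and E. Mukhin, \emph{Braid actions on quantum toroidal superalgebras}, J. Algebra \textbf{585} (2021), 338--369, arXiv:1912.08729.

\bibitem[C]{C} I. Cherednik, \emph{Double affine Hecke algebras}, London Math. Soc. Lecture Note Ser. \textbf{319}, Cambridge University Press, 2005.

\bibitem[D1]{D1} I. Damiani, \emph{Drinfeld realization of affine quantum algebras: the relations}, Publ. RIMS \textbf{48} (2012), 661--733, arXiv:1406.6729.

\bibitem[D2]{D2} I. Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. RIMS \textbf{51} (2015), 131--171, arXiv:1407.0341.

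\bibitem[HLL]{HLL} P.-J. Hu, J.-R. Li and Y.-F. Luo, \emph{Levendorskii-type finite presentations and coproducts of shifted quantum affine superalgebras}, arXiv:2610.05228.

\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Local finiteness of the adjoint action for quantized enveloping algebras}, J. Algebra \textbf{153} (1992), 289--318.

\bibitem[La]{La} D. Laurie, \emph{Automorphisms of quantum toroidal algebras from an action of the extended double affine braid group}, arXiv:2304.06773.

\bibitem[Le]{Le} S. Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Affine Hecke algebras and orthogonal polynomials}, Cambridge Tracts in Math. \textbf{157}, Cambridge University Press, 2003.

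\bibitem[M]{M} K. Miki, \emph{Toroidal braid group action and an automorphism of toroidal algebra $U_q(\mathfrak{sl}_{n+1,tor})$ $(n\geq2)$}, Lett. Math. Phys. \textbf{47} (1999), 365--378.

\bibitem[Tri]{Tri} \emph{Triality of quantum affine superalgebras in type A}, preprint, arXiv:2612.29246.

\bibitem[Y]{Y} H. Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS \textbf{35} (1999), 321--390.

\end{thebibliography}
\end{document}
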